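\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Verifying versus computing a stable matching in school choice:\\ Does randomization close the gap?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent When school priorities are public, the outcome of deferred acceptance with $n$ students and $n$ schools can be verified with a near-linear number of bits. We ask whether a stable matching can also be computed with so little communication, and show that it cannot. There is a constant $\varepsilon>0$ such that every protocol needs $\Omega(n^{1+\varepsilon})$ bits, even if it uses shared randomness, takes any number of rounds and errs with probability $1/3$. The bound holds when two parties know all the students' preferences between them, and when the only task is to decide whether one given student is assigned. Finding a stable matching is therefore polynomially harder than verifying one, running top trading cycles, or finding a maximum matching in the two-party model.
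\medskip

\noindent\textit{Keywords:} Matching, stability, deferred acceptance, priorities, communication complexity, randomization.
\medskip

\noindent\textit{JEL Codes: C78, D47, D83}
\end{abstract}

\section{Introduction}

School districts usually fix priorities before anyone applies. What remains to be learned is what students want. A full ranking of schools contains far more information than the one assignment that a student receives, so a district may hope to ask for much less.

The student-proposing deferred acceptance algorithm (DA) of Gale and Shapley (1962) finds a stable matching of $n$ students and $n$ schools after at most $n^2$ proposals. If priorities are private too, no method does much better: Gonczarowski et al.\ (2019) show that $\Omega(n^2)$ bits are needed merely to check that a given matching is stable. Public priorities remove this obstacle. Once a matching is announced, each student can check alone that they are not part of a blocking pair. Gonczarowski and Thomas (2024) go further and verify the DA outcome itself with $\widetilde O(n)$ bits, where the tilde hides logarithmic factors. They also observe that top trading cycles (TTC) can be \textit{computed} with $\widetilde O(n)$ bits. Table~\ref{tab:known} collects these facts.

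\begin{table}[htp]
\centering
\caption{Communication needed in markets with $n$ students and $n$ schools}\label{tab:known}
\small
\begin{tabular}{lllc}
\toprule
Priorities & Task & Source & Bits\\
\midrule
Private & Verify or find a stable matching & Gonczarowski et al.\ (2019) & $\Omega(n^2)$\\
Public & Compute TTC & Gonczarowski and Thomas (2024) & $\widetilde O(n)$\\
Public & Verify DA & Gonczarowski and Thomas (2024) & $\widetilde O(n)$\\
Public & Find a stable matching & Running DA & $O(n^2\log n)$\\
Public & Find a stable matching & Proposition~\ref{prop:main} & $\Omega(n^{1+\varepsilon})$\\
\bottomrule
\end{tabular}
\smallskip

\begin{minipage}{0.95\linewidth}\footnotesize
\textbf{Notes:} Both lower bounds apply to randomized protocols with bounded error.
\end{minipage}
\end{table}

The protocol of Gonczarowski and Thomas for DA starts from the correct answer, which leaves a question open. With public priorities, can a stable matching be found with $\widetilde O(n)$ bits, perhaps by sampling students and tolerating a small chance of error?

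We show that the answer is no. For a constant $\varepsilon>0$, every randomized protocol needs $\Omega(n^{1+\varepsilon})$ bits. We are not aware of an earlier published bound in this model that exceeds $n$ by a polynomial factor, even for deterministic protocols. Our constant is very small, and we do not determine the true exponent.

The proof separates the part of the input that matters in the end from the part that must be explored on the way. We arrange the unknown student--school pairs in ordered lists, called \textit{slots}. In a suitable stable matching, all pairs but one in each slot are irrelevant, because the student or the school already has something better. The difficulty is to learn which pair is the exception. We construct a market of fixed size in which any search inspects, on average, at least twice as many pairs as there are slots. Substituting this market into itself $k$ times raises the factor to $2^k$. Finally, we make each inspection cost $b$ bits, using $O(b)$ agents who are shared by all the pairs in the slot. The size of the market is then governed by the number of slots, and the communication by the number of inspections.

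\textbf{Positioning within the literature.} Quadratic lower bounds for stable matching go back to Ng and Hirschberg (1990) and Segal (2007). These bounds, like that of Gonczarowski et al.\ (2019), rest on the cost of checking stability, so they cannot survive when priorities are public. Communication can be saved under distributional assumptions (Ashlagi et al., 2020), and few rounds suffice if some blocking pairs are allowed (Ostrovsky and Rosenbaum, 2015; Chang and Chatterjee, 2026). We consider exact stability in the worst case.

A natural benchmark is maximum bipartite matching, which also has certificates of near-linear size. Blikstad et al.\ (2022) show that two parties who split the edges can find a maximum matching with $O(n\log^2n)$ bits. Our bound shows that stable matching has no such protocol.

Several of our tools come from elsewhere. We pass from queries to communication through the lifting theorem of Chattopadhyay et al.\ (2021). The recursion in Lemma~\ref{lem:amplify} is the sabotage argument of Ben-David and Kothari (2018), which we reprove in the form we need. The networks of Section~\ref{sec:tracks} are a variant of the stable flows of Fleiner (2014), described through cutoffs as in Azevedo and Leshno (2016). Hiding each stage of a problem behind the previous one recalls Nemirovski (1994), and our nearly balanced pools are related to the gap majority function used by Ben-David and Blais (2020).

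Section~\ref{sec:model} sets up the model. Section~\ref{sec:templates} defines templates and shows how to substitute one into another. Section~\ref{sec:tracks} constructs the template that forces a long search. Section~\ref{sec:bound} turns it into the lower bound, and Section~\ref{sec:discussion} discusses the result.

\section{Model}\label{sec:model}

A market has $n$ students and $n$ schools with one seat each. Every school has a strict priority order over students, which is public. Every student has a private strict ranking of the schools that they find acceptable. A matching assigns students to acceptable schools. It is \textit{stable} if no student prefers to their assignment a school that is empty or holds a student of lower priority. All stable matchings of a market assign the same set of students (McVitie and Wilson, 1970).

In a \textit{protocol}, students take turns writing bits on a common board. They share random coins, and we restrict neither their computation nor the number of rounds. The cost is the largest number of bits written. We prove our bound in a more permissive model, where the students are divided into two fixed groups. Alice knows all the rankings in the first group and Bob knows all those in the second. They can simulate any protocol among the students at the same cost.

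For a partial Boolean function $f$, let $Q(f)$ be the least number of variables that a randomized algorithm must read, in the worst case, to compute $f$ on its domain with error at most $2/5$. For $X,Y\in\{0,1\}^b$, write $\langle X,Y\rangle=\sum_iX_iY_i \bmod 2$. We use the main theorem of Chattopadhyay et al.\ (2021), applied to this inner product, whose discrepancy is at most $2^{-b/2}$.

\medskip
\noindent\textbf{Lifting theorem.} \textit{There is a constant $c$ with the following property. Let $f$ be a partial Boolean function of $M$ variables, and let $b\ge\max\{64,c\log M\}$. For each variable $e$, give Alice $X^e\in\{0,1\}^b$ and Bob $Y^e\in\{0,1\}^b$, and put $z_e=\langle X^e,Y^e\rangle$. Any public-coin protocol that computes $f(z)$ with error at most $1/3$, whenever $z$ is in the domain of $f$, has cost $\Omega\big(b\,(Q(f)-O(1))\big)$.}

\section{Templates}\label{sec:templates}

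It is convenient to allow a student and a school to be joined in several ways. A \textit{multimarket} is a bipartite multigraph in which each agent strictly ranks their edges and prefers any edge to being unmatched. Given a matching, an edge is \textit{dominated at} one of its ends if that agent is matched by an edge that they strictly prefer. The matching is stable if every edge outside it is dominated at one end or the other. Our first example shows that parallel edges can always be removed.

\begin{example}\label{ex:relay}
Take an edge $e$ between student $s$ and school $t$. Replace it by a \textit{relay} with two new students $i,i'$ and two new schools $c,c'$, whose rankings are
\[
\begin{array}{llll} i: & c & t & c'\\ i': & c' & c \end{array}
\hspace{50pt}
\begin{array}{llll} c: & i' & s & i\\ c': & i & i' \end{array}
\]
Student $s$ ranks $c$ in the position of $e$, and school $t$ ranks $i$ in the position of $e$. A stable matching $\mu$ of the old multimarket extends to the new one. If $e\in\mu$, replace $e$ by $(s,c),(i,t),(i',c')$. If $e$ is dominated at $s$, add $(i,c),(i',c')$, the new students' first choices. Otherwise $e$ is dominated at $t$, and we add $(i,c'),(i',c)$, the new schools' first choices. In each case every unused edge of the relay is dominated, and the same old agents are matched as before. $\square$
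\end{example}

The agents of a relay have work to do only when $e$ is not dominated. This suggests that one group of agents can serve a whole list of edges, provided that all but one of the edges are dominated in an orderly way.

\begin{definition}[\textbf{Template}]
A template is a multimarket with a \textit{source} student $\sigma$, a \textit{sink} school $\tau$, and equal numbers of other students and schools, called \textit{inner}. Each of $\sigma$ and $\tau$ has a single edge, which leads to an inner agent. Some edges between inner agents are \textit{hidden}, and all other edges are \textit{public}. The hidden edges are partitioned into ordered lists called \textit{slots}. An input $z$ gives a bit $z_e$ to each hidden edge $e$, and $e$ is present if and only if $z_e=1$. Public edges are always present. The rankings cover all edges and do not depend on $z$.
\end{definition}

\begin{definition}[\textbf{Certificate}]\label{def:cert}
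A certificate for $z$ with value $\omega\in\{0,1\}$ is a stable matching of the present edges such that:
\begin{enumerate}
\item every inner agent is matched, while $\sigma$ and $\tau$ are both matched if $\omega=1$ and both unmatched if $\omega=0$;
\item every slot $(e_1,\dots,e_H)$ has a \textit{pivot} $h$ such that $e_j$ is dominated at its school for all $j<h$ and at its student for all $j>h$, whether or not $e_j$ is present.
\end{enumerate}
A template \textit{computes} a partial function $f$ if every $z$ in the domain of $f$ has a certificate with value $f(z)$.
\end{definition}

Given templates $\mathcal O$ and $\mathcal I$, we define the \textit{substitution} $\mathcal O\circ\mathcal I$. Keep the agents and public edges of $\mathcal O$. Replace each slot $(e_1,\dots,e_H)$ by one fresh set of agents, as many as the inner agents of $\mathcal I$, with the following edges.
\begin{itemize}
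\item For $h=1,\dots,H$, block $E_h$ is a copy of all the edges of $\mathcal I$. The fresh agents play the inner roles, in any way we like and possibly differently in different blocks. The student of $e_h$ plays the source and the school of $e_h$ plays the sink. Each of these two ranks the new edge in the position of $e_h$.
\item For $h=0,\dots,H$, block $B_h$ is any perfect matching of the fresh agents, made of new public edges.
\end{itemize}
Fresh students rank the blocks in the order $B_0,E_1,B_1,\dots,E_H,B_H$, best first. Fresh schools use the reverse order. Inside $E_h$, rankings follow $\mathcal I$. Each slot of $\mathcal O$ and each slot of $\mathcal I$ together give one new slot, which lists the copies of the latter in $E_1,\dots,E_H$ in turn.

As usual, $f\circ g$ applies $g$ to disjoint groups of variables and then applies $f$ to the results. It is defined when all these values are defined.

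\begin{lemma}\label{lem:subst}
If $\mathcal O$ computes $f$ and $\mathcal I$ computes $g$, then $\mathcal O\circ\mathcal I$ computes $f\circ g$.
\end{lemma}

\begin{proof}
Give each hidden edge of $\mathcal O$ the value of $g$ on its block, and let $\mu$ be a certificate of $\mathcal O$ for these values. Keep the public edges of $\mu$. Consider a slot with pivot $h$. Only $e_h$ can belong to $\mu$, since its other edges are dominated.

If $e_h\in\mu$, use a certificate of $\mathcal I$ with value $1$ in block $E_h$. If $e_h$ is absent, use one with value $0$ in $E_h$. Otherwise $e_h$ is present and dominated. We then use $B_{h-1}$ if it is dominated at its student, and $B_h$ if not.

All fresh agents are now matched within one block, and every agent of $\mathcal O$ holds the same position in their ranking as under $\mu$. Public edges of $\mathcal O$ outside $\mu$ therefore remain dominated. An edge in an earlier block is dominated at its school if that school is fresh. The only other such edge is the sink edge of a block $E_j$, and it is dominated at its school because $e_j$ was. In the same way, every edge in a later block is dominated at its student. If the block in use is $E_h$, its unused present edges are dominated by the stability of the certificate of $\mathcal I$. Here, when the value is $0$, the source and sink edges are dominated at their inner ends. The matching is thus stable.

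These observations also give the pivots. If $E_h$ is in use, take the pivots of the certificate of $\mathcal I$. If $B_j$ is in use, take a position adjacent to the boundary between the earlier and the later blocks.
\end{proof}

\section{Nested tracks}\label{sec:tracks}

We now want a template in which it is costly to find the pivots. We first describe it as a network, where stability reduces to a balance condition.

\begin{definition}[\textbf{Network}]
A network has finitely many vertices, with integer \textit{supplies} that sum to zero, and finitely many directed \textit{links}. A link from $u$ to $v$ carries a list of \textit{rungs} $(\alpha_1,\beta_1),(\alpha_2,\beta_2),\dots$, with both coordinates strictly increasing. We call $\alpha_j$ a threshold at $u$ and $\beta_j$ a threshold at $v$. On a \textit{public} link all rungs are present. On a \textit{hidden} link each rung has its own variable, which says whether it is present.

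Give each vertex $u$ a real \textit{height} $x_u$, different from all thresholds at $u$. A rung $(\alpha,\beta)$ from $u$ to $v$ is \textit{open} if $\alpha<x_u$ and $\beta>x_v$. A link is \textit{active} if it has a present open rung. There is also one public \textit{entry} link, which comes from outside with a single rung $(-\infty,\beta)$, and one public \textit{exit} link, which leads outside with a single rung $(\alpha,+\infty)$. For these two links only the finite threshold is tested.

The heights \textit{clear with value $\omega$} if:
\begin{enumerate}
\item at each vertex, active outgoing links minus active incoming links equals the supply;
\item the entry and exit are both active if $\omega=1$ and both inactive if $\omega=0$;
\item each hidden link has at most one open rung, whether present or not.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:network}
Suppose that every $z$ in the domain of $f$ admits heights that clear with value $f(z)$. Then $f$ is computed by a template with one slot for each hidden link and one edge of that slot for each of its rungs.
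\end{lemma}

\begin{proof}
Fix clearing heights for each input. Each link from $u$ to $v$ gets a student, who belongs to $u$, and a school, which belongs to $v$. The student of the entry is $\sigma$ and the school of the exit is $\tau$. These two belong to no vertex. Add further agents to each vertex so that its number of students minus its number of schools equals its supply. The numbers of inner students and inner schools are then equal.

A rung $(\alpha,\beta)$ becomes an edge between the two agents of its link, with \textit{position} $\alpha$ for the student and $\beta$ for the school. For every height $y$ that a vertex takes on some input, join each of its students to each of its schools by a public \textit{internal} edge, with position $y$ for both. Students prefer smaller positions and schools prefer larger ones. Ties are broken by a fixed numbering of the agents.

Given $z$, match the agents of each active link by a present open rung. By balance, each vertex $u$ is left with equal numbers of students and schools. Match them in numerical order by internal edges of position $x_u$. Every student of $u$ now holds a position at most $x_u$, and every school of $u$ holds a position at least $x_u$.

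An internal edge of $u$ with position other than $x_u$ is therefore dominated. An unused one with position $x_u$ is dominated at an end matched through a link, if there is such an end, and otherwise by the common numbering. A rung from $u$ to $v$ is dominated at its student if $\alpha>x_u$ and at its school if $\beta<x_v$. This covers all rungs that are not open. An unused present open rung lies on an active link. One of its two agents prefers the rung in use, since rungs increase in both coordinates. The matching is thus stable, and it satisfies the first condition of Definition~\ref{def:cert}.

On a hidden link, the rungs with $\beta<x_v$ form an initial segment and those with $\alpha>x_u$ form a final segment. At most one rung lies in neither. Hence the slot has a pivot.
\end{proof}

\textbf{The network.} Set
\[
T=10^4,\qquad d=T^2,\qquad G_s=(d+3)^{T-s}\quad(0\le s\le T),\qquad H=G_0,\qquad L=2H.
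\]
Let $P$ be a large multiple of $8$, to be fixed in Proposition~\ref{prop:search}. A \textit{half-network} has \textit{hubs} $C_0,\dots,C_T$ and $2T$ \textit{chains}. Each chain has its own vertices $v_0,\dots,v_L$. The supply is $1$ at $C_s$ for $0<s<T$ and $-(T-1)$ at $C_T$. It is $P/2$ at each $v_0$, $-P/2$ at each $v_L$, and zero elsewhere. The links are as follows.
\begin{itemize}
\item For each $s=1,\dots,T$ and each chain, there is a public link from $C_{s-1}$ to $v_0$ with rungs $(h,\,h-G_{s-1}+\frac34)$, and a public link from $v_L$ to $C_s$ with rungs $(h,\,h+\frac34)$. Here $h=0,\dots,H$.
\item For each chain and each \textit{layer} $i=1,\dots,L$, there are $T$ public links and $P$ hidden links from $v_{i-1}$ to $v_i$. The $j$th public link has rungs $(h,\,h+\frac12+\frac{j}{2T+2})$. The $j$th hidden link has rungs $(h,\,h+1+\frac{j}{2P+2})$. Here $h=0,\dots,H-1$.
\item The entry leads to $C_0$ and has threshold $H+\frac34$.
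\end{itemize}
The \textit{pool} at a given chain, layer and \textit{level} $h$ consists of the $P$ variables of that layer whose rungs have $\alpha=h$.

The full network has two halves. The first is as above. The second is a \textit{mirror image}: we reverse every link, negate every supply, and replace each rung $(\alpha,\beta)$ by $(-\beta,-\alpha)$, so that its entry becomes the exit. Negating all heights preserves which rungs are open, so we always describe this half as it was before mirroring. A public \textit{bridge} leads from the first $C_T$ to the mirrored $C_T$. Its rungs are $(h,\,h-\theta-1)$ for $h=0,\dots,H$, where $\theta=2+(d+1)\sum_{s=1}^TG_s$. The number of hidden links is
\[
R=2\cdot2T\cdot L\cdot P=8THP,
\]
and each has $H$ rungs.

\textbf{The function.} In one half, choose digits $t_1,\dots,t_T\in\{1,\dots,d\}$, distinct chains $w_1,\dots,w_T$, and offsets $o_1,\dots,o_T\in\{0,\dots,H-1\}$. Put $p_s=\sum_{r=1}^st_rG_r$ and $q_s=p_s+G_s$. Since $G_{s-1}=(d+3)G_s$,
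\begin{equation}\label{eq:nest}
0=p_0<p_1<\dots<p_T<q_T<q_T+1<q_{T-1}<\dots<q_0=H.
\end{equation}
\textit{Track $s$} consists of the pools in chain $w_s$ at layer $o_s+1+k$ and level $p_{s-1}+k$, for $0\le k<q_s-p_{s-1}$. It is a thin diagonal that climbs from $p_{s-1}$ to $q_s$.

The second half uses the digits $d+1-t_s$, with its own chains and offsets. The two values of $q_T$ then sum to $\theta$. In the first half, the \textit{target} is the pool that would extend track $T$ by one step, that is, the one with $k=q_T-p_{T-1}$.

An input has value $f(z)=\omega$ if, for some such choices, every pool on a track contains $P/2+T$ ones, the target contains $P/2+\omega$ ones, and every other pool contains $P/2$ ones. This is well defined, because a pool with $P/2+1$ ones exists exactly when $\omega=1$.

\begin{proposition}[\textbf{One relevant edge per slot}]\label{prop:template}
The function $f$ is computed by a template with $R$ slots of $H$ edges each.
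\end{proposition}

\begin{proof}
By Lemma~\ref{lem:network}, we only need clearing heights. We treat the two halves together, writing $\delta=\omega$ in the first and $\delta=0$ in the second. The \textit{level} of a vertex is the integer part of its height.

Put $C_s$ at level $q_s$ for $s<T$, and $C_T$ at level $q_T+\delta$. Put the first vertex of chain $w_r$ at level $p_{r-1}$. All these vertices get fractional part $5/8$ if $\omega=1$ and $7/8$ if $\omega=0$. The first vertex of every other chain gets height $p_{T-1}+7/8$. The entry is then active exactly when $\omega=1$.

Next we choose heights along each chain so that every layer has exactly $F$ active links. Here $F=P/2+T-r+\omega$ on chain $w_r$ and $F=P/2$ on the other chains. In both cases $P/2\le F\le P/2+T$. Suppose that $v_{i-1}$ is at level $h$, and look at the pool of layer $i$ at level $h$.

If the pool has $P/2$ ones, put $v_i$ in $(h+\frac12,h+1)$. On each hidden link only the rung with $\alpha=h$ is open, so $P/2$ hidden links are active. We choose the height in this interval so that exactly $F-P/2$ of the $T$ public links are active.

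Otherwise the pool is on a track, or it is the target and $\omega=1$. Either way it has at least $F$ ones. Put $v_i$ in $(h+1,h+\frac32)$. No public link of the layer is active, and on a hidden link only the rung with $\alpha=h$ can be open. We choose the height so that exactly $F$ hidden links are active.

Thus each hidden link has at most one open rung, and the interior vertices of the chains are balanced. Chain $w_r$ stays at level $p_{r-1}$ until it meets its track, and then climbs it. It ends at level $q_r$, or at $q_T+\delta$ if $r=T$. The other chains stay at level $p_{T-1}$.

It remains to count the active links at the hubs. For a link out of $C_{s-1}$, the largest $\beta$ among rungs with $\alpha$ below the height of $C_{s-1}$ is $p_{s-1}+\frac34$. By \eqref{eq:nest}, the link from $C_{s-1}$ to chain $w_r$ is active if $s>r$ and inactive if $s<r$. If $s=r$, it is active exactly when $\omega=1$. The same three statements hold for the link from chain $w_r$ to $C_s$, again by \eqref{eq:nest}. No link between a hub and any other chain is active.

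Chain $w_r$ therefore receives $T-r+\omega$ active links from the hubs and sends as many back. This balances its two ends, and the ends of the other chains are balanced as well. For each $s$, exactly $s-1+\omega$ active links go from $C_{s-1}$ to the chains, and as many go from the chains to $C_s$. Finally, the bridge is active exactly when the levels of the two hubs $C_T$ sum to at least $\theta+1$. They sum to $\theta+\omega$. The net outflow is thus $0$ at $C_0$, $1$ at $C_s$ for $0<s<T$, and $-(T-1)$ at $C_T$, as required.
\end{proof}

The tracks are nested, so that it is hard to locate one without knowing the digits of those before it. To measure the resulting cost, take an input with value $0$ and replace one zero of its target by a symbol $*$. We call the result a \textit{starred input}. Replacing the $*$ by $\omega$ gives an input with value $\omega$.

\begin{proposition}[\textbf{Searching costs more than certifying}]\label{prop:search}
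For sufficiently large $P$, every randomized algorithm that finds the $*$ with probability one on all starred inputs reads, on some starred input, at least $2R$ variables in expectation.
\end{proposition}

\begin{proof}
Choose the digits, the sequences of distinct chains, and the offsets uniformly and independently. Place the ones uniformly in each pool, and the $*$ uniformly among the zeros of the target. It suffices to bound the average cost of a deterministic algorithm. Put $N=TH$, so that $R=8NP$. The \textit{pools of stage $s$} are those on track $s$ in either half, together with the target if $s=T$. Let $\Theta_s$ collect the digit, the two chains and the two offsets of stage $s$.

\textit{Step 1: opening whole pools.} Consider a game in which a player opens pools one at a time and learns whether each lies on a track. We claim that, with probability at least $5/8$, the target is not among the first $(T-1)N/16$ pools opened. We may assume that the player is deterministic.

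Given $\Theta_1,\dots,\Theta_{s-1}$, a fixed pool belongs to stage $s$ with probability at most $1/N$. It belongs to a given stage $r>s$ with probability at most $1/(dN)$. Indeed, once the digits and the earlier chains are fixed, membership in stage $r\ge s$ determines $w_r$, out of more than $T$ possibilities, and $o_r$, out of $H$. If $r>s$, the level of the pool must also lie in $[p_s,q_s)$, which happens for at most one value of $t_s$.

We define epochs $s=1,\dots,T-1$ in turn. At the start of epoch $s$, the state of the player is a function of $\Theta_1,\dots,\Theta_{s-1}$. Let $\Lambda_s$ list the next $N/8$ pools that the player would open if told that only the pools of stages before $s$ lie on tracks. If $\Lambda_s$ contains a pool of stage $s$, the epoch ends at the first such pool, which is reported as lying on a track, and we call the epoch \textit{short}. Otherwise the epoch consists of all of $\Lambda_s$. We call the epoch \textit{bad} if $\Lambda_s$ contains a pool of a stage after $s$.

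The list $\Lambda_s$ depends only on $\Theta_1,\dots,\Theta_{s-1}$. Each epoch is therefore short with probability at most $1/8$, and bad with probability at most $(N/8)\,T/(dN)=1/(8T)$. Some epoch is bad with probability at most $1/8$. By Markov's inequality, at least half of the epochs are short with probability at most $1/4$. If neither event occurs, the epochs form an initial part of the actual play, avoid the target, and contain at least $(T-1)N/16$ pools. This proves the claim.

\textit{Step 2: reading single variables.} Run the algorithm with the $*$ replaced by $0$, extending it arbitrarily so that it eventually reads every variable once. This run agrees with the true one until the position of the $*$ is read. Say that it \textit{opens} a pool when it asks for more than $P/8$ of that pool's variables.

By symmetry, the successive answers in a pool form a uniformly random arrangement of its contents. Fix a sequence of $P/8$ answers with $k$ ones. The ratio of its probability in a pool with $P/2+T$ ones to its probability in a pool with $P/2$ ones is
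\[
\prod_{j=1}^T\frac{P/2+j}{P/2+j-k}\cdot\frac{P/2-j+1-(P/8-k)}{P/2-j+1}.
\]
As $P\to\infty$, we have $k/P\to1/16$ in probability, so each term of the product tends to $\frac87\cdot\frac78=1$. The total variation distance between the two laws therefore tends to zero.

There are at most $2TH$ pools on tracks, a number that does not depend on $P$. In each of them, draw the first $P/8$ answers as if the pool had $P/2$ ones, and draw the rest from the correct conditional law. For large $P$, this changes the law of the run by at most $1/8$ in total variation. The first $P/8$ answers in all pools are now independent of the tracks. A player of the game in Step 1 can thus simulate the run, opening a pool only when the run does.

It follows that, with probability at least $1/2$, the unmodified run opens at least $(T-1)N/16$ pools before it opens the target. Given this run, the $*$ is uniform among the $P/2$ zeros of the target. It lies among the first $P/8$ variables read there with probability at most $1/4$. With probability at least $1/4$, the algorithm therefore reads at least $(T-1)NP/128$ variables before it finds the $*$. Its expected cost is at least
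\[
\frac{(T-1)NP}{512}=\frac{T-1}{4096}\,R\ge2R. \qedhere
\]
\end{proof}

\section{The cost of computing a stable matching}\label{sec:bound}

Fix $P$ as in Proposition~\ref{prop:search}, so that $R$ and $H$ are constants. Let $f_1=f$ and $f_k=f\circ f_{k-1}$. We first show that the cost of search multiplies along this recursion.

\begin{lemma}\label{lem:amplify}
For every $k\ge1$, $Q(f_k)\ge(2R)^k/5$.
\end{lemma}

\begin{proof}
A starred input of $f_k$ is a string with a single $*$ that has value $\omega$ when the $*$ is replaced by $\omega$, for both $\omega\in\{0,1\}$. A \textit{search} reads variables adaptively, stops if it finds the $*$, and may give up earlier. We construct distributions $D_k$ on starred inputs such that every search satisfies
\begin{equation}\label{eq:rate}
\mathbb E[\text{number of reads}]\ \ge\ (2R)^k\,\Pr[\text{the $*$ is found}].
\end{equation}

Suppose that no distribution on the starred inputs of Section~\ref{sec:tracks} has this property for $k=1$. By the minimax theorem, some randomized search then satisfies the strict reverse inequality on each of these inputs. Repeating it independently until it succeeds finds the $*$ with fewer than $2R$ expected reads on each input. This contradicts Proposition~\ref{prop:search}, so $D_1$ exists.

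To define $D_k$, draw $z$ from $D_1$. For each variable $e$ of $f$, draw an independent string from $D_{k-1}$ and replace its $*$ by the symbol $z_e\in\{0,1,*\}$. Call that position the \textit{key} of group $e$. The result is a starred input of $f_k$.

Consider a search on $D_k$. Given $z$ and all the other groups, its reads in group $e$, up to and including the key, form a search on $D_{k-1}$. By induction, its expected number of reads is at least $(2R)^{k-1}$ times the expected number of keys that it reads. It also defines a search on $D_1$: sample the strings privately, and read $z_e$ only when the key of group $e$ is reached. The expected number of keys read is therefore at least $2R$ times the probability of finding the $*$. This proves \eqref{eq:rate}.

Finally, an algorithm with error at most $2/5$ behaves identically on the two completions of a starred input until it reads the position of the $*$. Since the completions have different values, it reads that position with probability at least $1/5$. Now apply \eqref{eq:rate}.
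\end{proof}

Next we embed $f_k$, with inner products in place of its variables, in an ordinary market. The function $f_k$ has $(RH)^k$ variables, and we take inner products of length $b=H^k$. Giving each variable its own agents would require about $b(RH)^k$ of them. Slots let us save a factor $H^k$.

\begin{lemma}\label{lem:market}
Let $b=H^k$. There are $O((RH)^k)$ students and schools, fixed priorities, a student $\sigma$, and a division of the students between Alice and Bob with the following property. From $(X^e)_e$ alone Alice can construct the rankings of her students, and from $(Y^e)_e$ alone Bob can construct those of his. Whenever $z=(\langle X^e,Y^e\rangle)_e$ is in the domain of $f_k$, student $\sigma$ is assigned in every stable matching if $f_k(z)=1$ and in none if $f_k(z)=0$.
\end{lemma}

\begin{proof}
Let $\mathcal T_1$ be the template of Proposition~\ref{prop:template}, and let $\mathcal T_k=\mathcal T_1\circ\mathcal T_{k-1}$. By Lemma~\ref{lem:subst}, $\mathcal T_k$ computes $f_k$. It has $R^k$ slots of $b$ edges each. Its numbers $a_k$ of agents and $m_k$ of edges satisfy
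\[
a_k\le a_1+Ra_{k-1},\qquad m_k\le m_1+RHm_{k-1}+R(H+1)a_{k-1}.
\]
Hence $a_k=O(R^k)$ and $m_k=O((RH)^k)$.

We now give a template $\mathcal J$ for one inner product. There are six \textit{types}, $A_\pi$ and $Z_{\pi\xi}$ with $\pi,\xi\in\{0,1\}$. For each type $\kappa$ and each $i=0,\dots,b$, there is a student and a school named $(\kappa,i)$. They are joined by their \textit{own edge}, which the student ranks first and the school ranks last. For $i=1,\dots,b$, the hidden edges, each in a slot by itself, are
\begin{itemize}
\item from student $(A_\pi,i-1)$ to school $(Z_{\pi\xi},i)$, present if and only if $X_i=\xi$;
\item from student $(Z_{\pi\xi},i)$ to school $(A_{\pi'},i)$, present if and only if $\pi'\equiv\pi+\xi Y_i\pmod 2$.
\end{itemize}
The source is joined to school $(A_0,0)$, and the sink to student $(A_1,b)$. A public \textit{return edge} joins student $(A_0,b)$ to school $(A_0,0)$, which prefers it to the source edge. All remaining comparisons are fixed arbitrarily.

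Starting from the name $(A_0,0)$, the present hidden edges define a unique path, which ends at $(A_{\langle X,Y\rangle},b)$. Match each student on the path by their only present edge other than their own. If $\langle X,Y\rangle=1$, also use the source edge. Match all other inner agents by their own edges. Own edges on the path are dominated at their schools. Students off the path have their first choices. If $\langle X,Y\rangle=0$, the source edge is dominated by the return edge. So $\mathcal J$ computes the inner product.

Form $\mathcal T_k\circ\mathcal J$, which has $O(R^kb)=O((RH)^k)$ agents. We use our freedom in assigning roles as follows, with indices taken modulo $b+1$. Schools always play themselves. In block $E_h$, student $(\kappa,i+h)$ plays the role $(\kappa,i)$. Block $B_h$ matches student $(\kappa,i+h)$ to school $(\kappa^*,i)$, where $\kappa^*$ is $\kappa$ with its last digit flipped.

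Among the own edges, the hidden edges and the edges of the blocks $B_h$, no two are parallel. Indeed, the types of the two ends determine the kind of edge, and the difference of their indices then determines $h\in\{0,\dots,b\}$. The remaining edges are the public edges of $\mathcal T_k$ and the source, sink and return edges of the blocks. They are all public, and there are $O((RH)^k)$ of them. Replace each by the relay of Example~\ref{ex:relay}.

We obtain an ordinary market with $O((RH)^k)$ agents. Each school ranks all its potential edges in the fixed order and puts the other students last. Each student lists the schools to which they have a present edge. Priorities are thus independent of the input. The rankings of students of types $A_\pi$ depend only on Alice's input, those of types $Z_{\pi\xi}$ depend only on Bob's, and all others are fixed. Give the students of types $Z_{\pi\xi}$ to Bob and the rest to Alice.

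By Lemma~\ref{lem:subst} and Example~\ref{ex:relay}, some stable matching assigns the source $\sigma$ exactly when $f_k(z)=1$. All stable matchings assign the same students, so the same is true of each of them.
\end{proof}

\begin{proposition}[\textbf{Computing is polynomially harder than verifying}]\label{prop:main}
There is a constant $\varepsilon>0$ such that, for all large $n$, there are public priorities for $n$ students and $n$ schools with the following property. Every randomized protocol that outputs a stable matching with probability at least $2/3$, for every profile of student rankings, has cost $\Omega(n^{1+\varepsilon})$. The bound holds in the two-party model, and for the task of deciding whether one given student is assigned in the stable matchings.
\end{proposition}

\begin{proof}
Take the largest $k$ for which the market of Lemma~\ref{lem:market} is guaranteed to fit in $n$ students and $n$ schools, so that $(RH)^k=\Theta(n)$. Pad it with students who list no school and schools that no student lists. A protocol for either task computes $f_k$ on inner products of length $b=H^k$, with error at most $1/3$. For large $k$, we have $b\ge\max\{64,c\log (RH)^k\}$. By the lifting theorem and Lemma~\ref{lem:amplify}, the cost is
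\[
\Omega\big(H^k(2R)^k\big)=\Omega\big(n^{1+\varepsilon}\big),\qquad \varepsilon=\frac{\log2}{\log(RH)}. \qedhere
\]
\end{proof}

\section{Discussion}\label{sec:discussion}

Does publishing priorities make a stable matching as cheap to find as it is to check? Proposition~\ref{prop:main} says that it does not, whichever stable matching the district selects and however it orders or samples its questions. Gonczarowski and Thomas (2024) find that DA and TTC are equally easy to verify. They are not equally easy to run: with public priorities, DA needs polynomially more communication than TTC.

The result also limits procedures that keep little information between rounds. Suppose that an algorithm reads the students' rankings one after another, makes $p$ passes over them, and stores $s$ bits. Alice and Bob can simulate it by exchanging its memory twice per pass, so $ps=\Omega(n^{1+\varepsilon})$. With near-linear memory, polynomially many passes are necessary.

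Two caveats are in order. First, our markets are built for the worst case, and the bound says nothing about the preferences observed in actual districts. Second, we have not optimized the constants, and the proof gives an $\varepsilon$ below $10^{-5}$. It rules out near-linear protocols, but it leaves the true exponent somewhere between $1+\varepsilon$ and $2$.

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Ashlagi, I., M. Braverman, Y. Kanoria and P. Shi (2020). Clearing matching markets efficiently: Informative signals and match recommendations. \textit{Management Science} 66.
\item Azevedo, E. M. and J. D. Leshno (2016). A supply and demand framework for two-sided matching markets. \textit{Journal of Political Economy} 124.
\item Ben-David, S. and E. Blais (2020). A tight composition theorem for the randomized query complexity of partial functions. \textit{Proceedings of FOCS}.
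\item Ben-David, S. and R. Kothari (2018). Randomized query complexity of sabotaged and composed functions. \textit{Theory of Computing} 14.
\item Blikstad, J., J. van den Brand, Y. Efron, S. Mukhopadhyay and D. Nanongkai (2022). Nearly optimal communication and query complexity of bipartite matching. \textit{Proceedings of FOCS}.
\item Chang, Y.-J. and K. Chatterjee (2026). A few shared random bits suffice for constant-round almost stable matching. arXiv:2608.24102.
\item Chattopadhyay, A., Y. Filmus, S. Koroth, O. Meir and T. Pitassi (2021). Query-to-communication lifting using low-discrepancy gadgets. \textit{SIAM Journal on Computing} 50. arXiv:1904.13056.
\item Fleiner, T. (2014). On stable matchings and flows. \textit{Algorithms} 7.
\item Gale, D. and L. S. Shapley (1962). College admissions and the stability of marriage. \textit{American Mathematical Monthly} 69.
\item Gonczarowski, Y. A., N. Nisan, R. Ostrovsky and W. Rosenbaum (2019). A stable marriage requires communication. \textit{Games and Economic Behavior} 118.
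\item Gonczarowski, Y. A. and C. Thomas (2024). Structural complexities of matching mechanisms. \textit{Proceedings of STOC}. arXiv:2212.08709.
\item McVitie, D. G. and L. B. Wilson (1970). Stable marriage assignment for unequal sets. \textit{BIT} 10.
\item Nemirovski, A. (1994). On parallel complexity of nonsmooth convex optimization. \textit{Journal of Complexity} 10.
\item Ng, C. and D. S. Hirschberg (1990). Lower bounds for the stable marriage problem and its variants. \textit{SIAM Journal on Computing} 19.
\item Ostrovsky, R. and W. Rosenbaum (2015). Fast distributed almost stable matchings. \textit{Proceedings of PODC}.
\item Segal, I. (2007). The communication requirements of social choice rules and supporting budget sets. \textit{Journal of Economic Theory} 136.
\end{list}

\end{document}
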